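\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\ER{\exists\mathbb{R}}
\newcommand\bl{\bullet}
\newcommand\ray[1]{\langle #1\rangle}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\begin{document}

\title{Sudoku puzzles with only quantum solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a quantum Sudoku, the cells hold rays in $\C^n$ which are mutually orthogonal along each row, column and box. Nechita and Pillet conjectured that an unsolvable Sudoku puzzle has no quantum solution, and that a uniquely solvable one has no additional quantum solution. We disprove both conjectures for $N^2\times N^2$ grids, for every $N\ge 5$. We also show that deciding whether a puzzle has a quantum solution is complete for the existential theory of the reals.
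\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $h,w\ge 2$ and $n=hw$, and write $[n]=\{1,\dots,n\}$. Divide an $n\times n$ array into $w$ \emph{bands} of $h$ consecutive rows, and also into $h$ \emph{stacks} of $w$ consecutive columns. A band and a stack meet in a \emph{box}. We refer to rows, columns and boxes collectively as \emph{units}. A \emph{Sudoku of type} $(h,w)$ is a filling of the array from $[n]$ with no symbol repeated in a unit. In a \emph{partial Sudoku} $S$, some cells may be empty, and the filled cells are called \emph{clues}. A \emph{completion} of $S$ is a Sudoku which agrees with all of the clues.

A \emph{ray} is a one-dimensional subspace of $\C^n$. Musto and Vicary \cite{MV} defined a \emph{quantum latin square} as an $n\times n$ array of rays in $\C^n$ which are mutually orthogonal in each row and in each column. Nechita and Pillet \cite{NP} imposed the same condition on boxes to obtain a \emph{quantum Sudoku}, or SudoQ. Let $e_k$ be the ray spanned by the $k$th standard basis vector. These coordinate rays are called \emph{classical}, and we identify $e_k$ with the symbol $k$. A \emph{quantum completion} of a partial Sudoku $S$ is a quantum Sudoku which agrees with the clues of $S$. So the ordinary completions are those quantum completions in which every ray is classical.

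It is easy to find puzzles with non-classical solutions. For instance, if four empty cells can be filled with symbols $1$ and $2$ in two ways, then any orthogonal pair of rays in $e_1+e_2$ can be used instead. Here, the quantum solutions interpolate between two classical ones. Guided by examples and by numerical experiments, Nechita and Pillet proposed that extra solutions arise only for puzzles which already have several.

\begin{conj}[Nechita and Pillet \cite{NP}]
\label{conj:NP}
Let $S$ be a partial Sudoku of type $(N,N)$.
\begin{enumerate}
\item[(a)] If $S$ has no completion, then it has no quantum completion.
\item[(b)] If $S$ has exactly one completion, then it has no other quantum completion.
\end{enumerate}
\end{conj}

Paczos, Wierzbi\'nski, Rajchel-Mieldzio\'c, Burchardt and \.Zyczkowski \cite{PWRBZ} parametrized the $4\times4$ quantum Sudoku and used this to prove (b) for $N=2$. The $4\times 4$ case was recently studied further in \cite{CFLLZ}. To our knowledge, neither part has been decided for any $N\ge 3$.

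For general graphs, rays are known to be more flexible than colors; see for instance \cite{CMNSW}. A small example is given by the thirteen rays in $\C^3$ found by Yu and Oh \cite{YO}. Their orthogonality graph is not $3$-colorable, a fact used by Man\v{c}inska and Roberson \cite{MR} in their work on quantum colorings. Our main result comes from realizing this configuration inside a Sudoku.

\begin{thm}
\label{thm:main}
Let $h\ge 5$.
\begin{enumerate}
\item[(a)] For $w\ge 3$, some partial Sudoku of type $(h,w)$ has a quantum completion but no completion.
\item[(b)] For $w\ge 5$, some partial Sudoku of type $(h,w)$ has exactly one completion, and also has a non-classical quantum completion.
\end{enumerate}
In particular, both parts of Conjecture~\ref{conj:NP} are false for every $N\ge5$.
\end{thm}

In these puzzles, all but three of the symbols are already placed $n$ times. The smallest one is shown in Figure~\ref{fig:puzzle}.

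\begin{figure}[htbp]
\small
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{|ccc|ccc|ccc|ccc|ccc|}
\hline
\mathbf{1}&4&11&5&10&15&6&9&14&\bl&8&13&\bl&7&12\\
\bl&7&12&\bl&\bl&11&4&10&15&5&9&14&6&8&13\\
\bl&8&13&4&7&12&\bl&\bl&11&6&10&15&5&9&14\\
5&9&14&6&8&13&\bl&7&12&\bl&\bl&11&4&10&15\\
6&10&15&\bl&9&14&5&8&13&4&7&12&\bl&\bl&11\\
\hline
11&\mathbf{2}&4&15&6&10&14&5&9&13&\bl&8&12&\bl&7\\
12&\bl&7&11&\bl&\bl&15&4&10&14&5&9&13&6&8\\
13&\bl&8&12&4&7&11&\bl&\bl&15&6&10&14&5&9\\
14&5&9&13&\bl&8&12&6&7&11&\bl&\bl&15&4&10\\
15&6&10&14&5&9&13&\bl&8&12&4&7&11&\bl&\bl\\
\hline
4&11&\mathbf{3}&10&15&6&9&14&\bl&8&13&5&7&12&\bl\\
7&12&\bl&\bl&11&\bl&10&15&5&9&14&4&8&13&6\\
8&13&5&7&12&\bl&\bl&11&\bl&10&15&6&9&14&4\\
9&14&\bl&8&13&4&7&12&6&\bl&11&\bl&10&15&5\\
10&15&6&9&14&5&8&13&4&7&12&\bl&\bl&11&\bl\\
\hline
\end{array}
\]
\caption{A partial Sudoku of type $(5,3)$ whose $42$ empty cells, marked $\bl$, can be filled with rays but not with symbols}
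\label{fig:puzzle}
\end{figure}

Deciding whether a partial Sudoku has a completion is NP-complete, by a result of Yato and Seta \cite{YS}. Conjecture~\ref{conj:NP}(a) would have given the quantum problem the same complexity. We determine its actual complexity. Recall that $\ER$ is the class of problems which reduce in polynomial time to the solvability, over the reals, of a system of polynomial equations and inequalities with integer coefficients. It contains NP, and the containment is generally believed to be strict; see \cite{SCM}.

\begin{thm}
\label{thm:ER}
It is $\ER$-complete to decide whether a partial Sudoku of type $(N,N)$, with $N$ part of the input, has a quantum completion.
\end{thm}

In Section~\ref{sec:setup}, we write the rules of quantum Sudoku as a linear system and solve it for a family of puzzles with three missing symbols. This reduces our questions to ones about rays in $\C^3$. Section~\ref{sec:rays} treats the thirteen rays and proves Theorem~\ref{thm:main}, and Section~\ref{sec:complexity} proves Theorem~\ref{thm:ER}. In Section~\ref{sec:latin}, we show that the analog of Conjecture~\ref{conj:NP}(a) for latin squares is also false. We finish with some remarks on the cases left open.

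\section{Preliminaries and set-up}
\label{sec:setup}

\subsection{The linear system}

From now on, a ray is identified with the orthogonal projection onto it. A set of $n$ rays in $\C^n$ is mutually orthogonal if and only if its sum is the identity. So an array $(P_c)$ of rays is a quantum Sudoku exactly when $\sum_{c\in U}P_c=I$ for every unit $U$.

Suppose each of the symbols $4,\dots,n$ occurs $n$ times in a partial Sudoku $S$. Call a cell \emph{marked} if it holds none of these symbols. Every unit then has three marked cells. In a quantum completion, their rays are orthogonal to $e_4,\dots,e_n$, and so they lie in $\C^3=e_1+e_2+e_3$. Let $I$ now denote the identity on $\C^3$. The quantum completions of $S$ are the assignments of rays in $\C^3$ to the marked cells which respect the clues and satisfy
\begin{equation}
\label{eq:system}
\sum_{c\in U,\ c\text{ marked}}P_c=I\qquad\text{for every unit }U.
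\end{equation}
If two units share two marked cells, then subtracting their equations shows that their third marked cells hold the same ray. We use this to carry rays along bands and stacks.

\subsection{Diagrams}

A \emph{triad} is a triple $(y^0,y^+,y^-)$ of mutually orthogonal rays in $\C^3$. A \emph{prescription} for a triad is a requirement that one specified member equal a specified classical ray. We identify the signs $\pm$ with $\pm1$ when convenient.

A \emph{diagram} of type $(h,w)$ consists of
\begin{itemize}
\item a sign $\epsilon(i,j)$ for each $i\in[w]$ and $j\in[h-1]$, such that both signs occur for every $i$;
\item for each $j\in[h-1]$, a partition $\mathcal{K}_j$ of $[w]$ into \emph{classes} of size at least two; and
\item for each $i\in[w]$, at most one prescription.
\end{itemize}
A \emph{representation} of the diagram assigns a triad $(y_i^0,y_i^+,y_i^-)$ to each $i\in[w]$, obeying its prescription, and a ray $x_{jK}$ in $\C^3$ to each $j\in[h-1]$ and $K\in\mathcal{K}_j$, in such a way that
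\begin{equation}
\label{eq:rep}
x_{jK}\perp y_i^{\epsilon(i,j)}\qquad\text{for all }i\in K.
\end{equation}
It is \emph{classical} if all of these rays are classical.

\subsection{From a diagram to a puzzle}

Fix a diagram. Number the bands $1,\dots,w$ and the stacks $0,\dots,h-1$, and let box $(i,j)$ be the one in band $i$ and stack $j$. Number the rows within a band $0,\dots,h-1$ and the columns within a stack $1,\dots,w$. A \emph{position} in a box is a pair (row, column) in this numbering.

For $i\in[w]$ and a sign $\epsilon$, let $\pi_i^\epsilon$ be the permutation of $\{0,\dots,h-1\}$ which cycles the set $\{0\}\cup\{j:\epsilon(i,j)=\epsilon\}$ in increasing order and fixes everything else. Since both signs occur, neither $\pi_i^+$ nor $\pi_i^-$ fixes $0$, and $\pi_i^+(j)\ne\pi_i^-(j)$ for all $j$. For $j\ge1$, choose a permutation $\sigma_j$ of $[w]$ whose cycles are the classes of $\mathcal{K}_j$; it has no fixed points. Let $\sigma_0$ be the identity.

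\begin{lemma}
\label{lem:embed}
There is a Sudoku of type $(h,w)$ in which the symbols $1,2,3$ of every box $(i,j)$ are, respectively, in positions
\[
(\pi_i^+(j),\,i),\qquad(\pi_i^-(j),\,i),\qquad(j,\,\sigma_j(i)).
\]
\end{lemma}

\begin{proof}
We begin with a standard product construction on the symbol set $[h]\times[w]$. For $i,\beta\in[w]$, let $\rho_{i\beta}$ be a latin square with rows indexed by $[h]$, and with columns and entries in $\{0,\dots,h-1\}$. For each stack $j$, let $\kappa_j$ be a latin square on $[w]$. In box $(i,j)$, place symbol $(\alpha,\beta)$ in position
\[
\bigl(\rho_{i\beta}(\alpha,j),\ \kappa_j(\beta,i)\bigr).
\]
Within a box, the column determines $\beta$ and then the row determines $\alpha$. So each box is filled bijectively. As $j$ varies, a given symbol visits each row of band $i$ once, and as $i$ varies it visits each column of stack $j$ once. We therefore have a Sudoku.

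By a theorem of M.~Hall \cite{Hall}, every latin rectangle extends to a latin square by adding rows. So we can arrange that the first two rows of $\rho_{i1}$ are $\pi_i^+$ and $\pi_i^-$. Neither of these sends $0$ to $0$, and after reordering the other rows we have $\rho_{i1}(3,0)=0$. Take the first row of $\rho_{i2}$ and of each $\kappa_j$ to be the identity. For $j\ge1$, take the second row of $\kappa_j$ to be $\sigma_j$.

The symbols $(1,1)$, $(2,1)$, $(1,2)$ are now in the three required positions, except that $(1,2)$ is misplaced in stack $0$. In box $(i,0)$, symbol $(3,1)$ is in position $(0,i)$, and $(1,2)$ is also in row $0$. Interchange these two symbols throughout stack $0$. Each row, column and box keeps the same set of symbols, so the result is a Sudoku. Finally, rename $(1,1)$, $(2,1)$, $(1,2)$ as $1,2,3$ and the other symbols as $4,\dots,n$.
\end{proof}

Erase the symbols $1,2,3$ from this Sudoku. The marked cells of box $(i,0)$ lie in column $i$ and in rows $0$, $\pi_i^+(0)$, $\pi_i^-(0)$. We regard them, in this order, as the cells of $y_i^0,y_i^+,y_i^-$. If $i$ has a prescription, enter it as a clue in the corresponding cell. No two of the new clues share a unit, so we obtain a partial Sudoku. For a diagram $D$, we call it $S(D)$. All steps can be carried out in polynomial time, using bipartite matching to extend the latin rectangles.

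\begin{prop}
\label{prop:puzzle}
The quantum completions of $S(D)$ are in bijection with the representations of $D$. Under this bijection, completions correspond to classical representations.
\end{prop}

\begin{proof}
We solve \eqref{eq:system}. The equation for box $(i,0)$ says that its three rays $y_i^0,y_i^+,y_i^-$ form a triad, and the clues impose the prescriptions. The columns of stack $0$ repeat the same equations.

Let $j\ge1$ and $\epsilon=\epsilon(i,j)$. Since $\pi_i^{-\epsilon}$ fixes $j$, the marked cells of box $(i,j)$ form an L-shape with its corner at $(j,i)$. Let $p_{ij}$ be the ray in position $(\pi_i^\epsilon(j),i)$, and let $q_{ij}$ be the ray in position $(j,\sigma_j(i))$. The equation for the box says that the corner holds $I-p_{ij}-q_{ij}$. This is a ray if and only if $p_{ij}\perp q_{ij}$.

Row $j$ of band $i$ has two marked cells in box $(i,j)$, with sum $I-p_{ij}$. Its third marked cell is in box $(i,j')$, where $\pi_i^\epsilon(j')=j$. That cell holds $y_i^\epsilon$ if $j'=0$, and $p_{ij'}$ otherwise. Following the cycles of $\pi_i^+$ and $\pi_i^-$ from $0$, we see that the equations for rows $1,\dots,h-1$ of the band are equivalent to
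\[
p_{ij}=y_i^{\epsilon(i,j)}\qquad\text{for all }j\ge1.
\]
When these hold, row $0$ contains $y_i^0,y_i^+,y_i^-$, and its equation is satisfied as well.

Similarly, column $i$ of stack $j\ge1$ has two marked cells in box $(i,j)$, with sum $I-q_{ij}$. Its third marked cell holds $q_{i'j}$, where $\sigma_j(i')=i$. So the column equations of the stack say that $q_{ij}$ has a common value $x_{jK}$ as $i$ ranges over a class $K\in\mathcal{K}_j$.

The remaining conditions $p_{ij}\perp q_{ij}$ are precisely \eqref{eq:rep}, and this gives the bijection. A corner is classical whenever $p_{ij}$ and $q_{ij}$ are, which proves the last claim.
\end{proof}

\section{The counterexamples}
\label{sec:rays}

\subsection{Thirteen rays}

For $a\in[3]$ and $k\in[4]$, put $s(a,k)=+$ if $k\in\{a,4\}$, and $s(a,k)=-$ otherwise. As $k$ varies, $(s(1,k),s(2,k),s(3,k))$ runs through the four sign vectors with product $+$. Say that three triads $(y_a^0,y_a^+,y_a^-)$, $a\in[3]$, are \emph{compatible} if $y_a^0=e_a$ for each $a$ and if, for each $k\in[4]$, some ray in $\C^3$ is orthogonal to all of
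\[
y_1^{s(1,k)},\qquad y_2^{s(2,k)},\qquad y_3^{s(3,k)}.
\]

Besides $e_1,e_2,e_3$, the rays of Yu and Oh \cite{YO} are
\begin{gather*}
u_1^\pm=\ray{0,1,\mp1},\qquad u_2^\pm=\ray{\mp1,0,1},\qquad u_3^\pm=\ray{1,\mp1,0},\\
v_1=\ray{-1,1,1},\quad v_2=\ray{1,-1,1},\quad v_3=\ray{1,1,-1},\quad v_4=\ray{1,1,1},
\end{gather*}
where angle brackets denote the span of a vector. We have $v_k\perp u_a^{s(a,k)}$ for all $a$ and $k$. So the triads $(e_a,u_a^+,u_a^-)$ are compatible. The next lemma is a sharper form of the fact that these rays cannot be $3$-colored.

\begin{lemma}
\label{lem:rigid}
In three compatible triads, each $y_a^\pm$ is spanned by a vector having two nonzero coordinates, of equal modulus. In particular, no $y_a^\pm$ is classical.
\end{lemma}

\begin{proof}
Read coordinates modulo $3$. A unit vector spanning $y_a^\epsilon$ vanishes in coordinate $a$. Since $y_a^++y_a^-=I-e_a$, there is a real number $t_a$, not depending on $\epsilon$, such that its coordinates $a+1$ and $a+2$ have squared moduli $(1+\epsilon t_a)/2$ and $(1-\epsilon t_a)/2$.

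Fix $k$ and write $s_a=s(a,k)$. Unit vectors spanning the rays $y_a^{s_a}$ are linearly dependent, so they satisfy
\[
0=\det\begin{bmatrix}0&b_1&c_1\\c_2&0&b_2\\b_3&c_3&0\end{bmatrix}=b_1b_2b_3+c_1c_2c_3,
\]
where these vectors are the rows. Taking squared moduli gives $\prod_a(1+s_at_a)=\prod_a(1-s_at_a)$. As $s_1s_2s_3=1$, this is
\begin{equation}
\label{eq:four}
s(1,k)t_1+s(2,k)t_2+s(3,k)t_3+t_1t_2t_3=0.
\end{equation}
Summing \eqref{eq:four} over all $k$ shows that $t_1t_2t_3=0$. Adding the equations for $k=a$ and $k=4$ then gives $t_a=0$.
\end{proof}

\subsection{Proof of the main result}

In both diagrams below, each $i\in[w]$ is given a \emph{label} $\tau(i)\in[3]$ and the prescription $y_i^0=e_{\tau(i)}$. We specify the signs and partitions for $j\le4$. Each $j>4$ uses the same signs and partition as $j=4$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\tau(i)=\min\{i,3\}$ and $\epsilon(i,j)=s(\tau(i),j)$, and let each partition have the single class $[w]$. Both signs occur for every $i$, so this is a diagram $D$. It has a representation with $y_i^\pm=u_{\tau(i)}^\pm$ and $x_{j[w]}=v_{\min\{j,4\}}$. In any representation, the first three triads are compatible. So Lemma~\ref{lem:rigid} shows that no representation is classical. Now apply Proposition~\ref{prop:puzzle}.
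\end{proof}

The case $(h,w)=(5,3)$ of this construction is the puzzle in Figure~\ref{fig:puzzle}. For part (b), we allow a second triad of label $1$ to replace the first in one of the four conditions.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Give $1,\dots,5$ the labels $1,2,3,1,2$, and give any $i>5$ the label $3$. Put $\epsilon(i,j)=s(\tau(i),j)$, with the one exception that $\epsilon(5,2)=-$. Both signs occur for every $i$. Let $\mathcal{K}_1$ and $\mathcal{K}_2$ consist of $\{4,5\}$ and its complement, let $\mathcal{K}_3$ consist of $\{1,5\}$ and its complement, and let $\mathcal{K}_4=\{[w]\}$.

To obtain a non-classical representation, take $y_i^\pm=u_{\tau(i)}^\pm$. Assign $v_{\min\{j,4\}}$ to the class of $\mathcal{K}_j$ which has size at least three. A class of size two asks for a ray orthogonal to two given rays, and this always exists in $\C^3$.

Now consider a classical representation. With subscripts modulo $3$, each triad has the form
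\[
y_i^\epsilon=e_{\tau(i)+\epsilon d_i}\qquad\text{for some }d_i\in\{1,-1\}.
\]
If $d_1=d_4$, then triads $1$ and $4$ coincide. In that case triads $1,2,3$ are compatible, contrary to Lemma~\ref{lem:rigid}. So $d_1\ne d_4$ and $\{y_1^+,y_4^+\}=\{e_2,e_3\}$. All signs for $j=4$ are $+$, which forces $x_{4[w]}=e_1$ and hence $y_i^+\ne e_1$ for every $i$. It follows that $d_i=1$ when $\tau(i)=2$, and $d_i=-1$ when $\tau(i)=3$.

For $j=2$, the ray assigned to the class containing $1,2,3$ is orthogonal to $y_2^+=e_3$ and $y_3^-=e_1$. It is therefore $e_2$, so that $y_1^-=e_3$. We conclude that $d_1=1$ and $d_4=-1$. All triads are now determined, and the rays $y_i^{\epsilon(i,j)}$ are as follows.
\[
\begin{array}{c|cccc}
 & j=1&j=2&j=3&j\ge4\\
\hline
i=1&e_2&e_3&e_3&e_2\\
i=2&e_1&e_3&e_1&e_3\\
i=3\text{ or }i>5&e_1&e_1&e_2&e_2\\
i=4&e_3&e_2&e_2&e_3\\
i=5&e_1&e_1&e_1&e_3
\end{array}
\]
For every $j$, each class of $\mathcal{K}_j$ sees exactly two distinct rays in column $j$ of this table. So each $x_{jK}$ has exactly one possible value. Thus there is exactly one classical representation, and Proposition~\ref{prop:puzzle} finishes the proof.
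\end{proof}

The non-classical completion just constructed contains $e_2$ and $u_1^+$, which are neither equal nor orthogonal. So it cannot be made classical by a unitary change of basis. In the language of \cite{PWRBZ}, it is genuinely quantum.

\section{Complexity}
\label{sec:complexity}

Rays in $\C^3$ are the points of the complex projective plane. A set of them has a common orthogonal ray if and only if it is collinear. We use this to encode arithmetic by von Staudt's constructions, following the approach of Mn\"ev \cite{Mnev} and Shor \cite{Shor} for real point configurations. Lemma~\ref{lem:rigid} supplies what complex incidence geometry lacks, namely a way to restrict a number to the unit circle.

A \emph{configuration} consists of finitely many unknown triads, each with at most one prescription, together with finitely many \emph{collinearity conditions}. Such a condition names one of $y^+,y^-$ from each of one or more triads, and requires the named rays to be collinear.

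\begin{lemma}
\label{lem:config}
Given a configuration, one can construct in polynomial time a diagram of some type $(N,N)$ which has a representation if and only if the configuration has a solution.
\end{lemma}

\begin{proof}
Suppose there are $m$ triads and $\ell$ conditions. By adding unconstrained triads, we may assume $2m\ge\ell+3$. Put $N=2m$. Assign to each triad two \emph{twin} indices in $[N]$, both carrying its prescription if it has one.

For $j\le\ell$, let one class of $\mathcal{K}_j$ consist of the twins of all triads named in the $j$th condition, with the signs given there. Each remaining pair of twins forms a class, with sign $+$. For $\ell<j\le N-1$, let the classes be the pairs of twins, with sign $+$ if $j=\ell+1$ and sign $-$ otherwise. Both signs occur for every index, since $N-1\ge\ell+2$.

From a representation, we get a solution by retaining one twin from each pair. Conversely, given a solution, assign each triad to both of its twins. The class belonging to a condition has a common orthogonal ray by collinearity. For any other class, we can use the member $y^0$ of its triad.
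\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ER}]
The problem is in $\ER$, because orthonormality gives polynomial equations in the real and imaginary parts of the coordinates.

For hardness, we use the following theorem of Abrahamsen, Adamaszek and Miltzow \cite{AAM}. It is $\ER$-complete to decide whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=1$ has a solution with every variable in $[1/2,2]$.

For each variable $x$, introduce complex variables $\xi,\xi'$ of modulus $1$ and the equation $\xi\xi'=1$. The expression $X=10+3(\xi+\xi')$ then takes precisely the real values in $[4,16]$, and we let it stand for $8x$. The three forms of equation become $X=8$, $X+Y=Z$ and $XY=64$. So it is $\ER$-hard to decide the solvability of a system in which all variables have modulus $1$, and each side of each equation is built from $1$ and the variables by a bounded number of additions and multiplications. By Proposition~\ref{prop:puzzle} and Lemma~\ref{lem:config}, it suffices to encode such a system as a configuration.

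To introduce a \emph{point}, we add a new triad and name its member $y^+$. Any ray can serve as this member of a triad. A \emph{gadget} is a set of three triads, with the prescriptions and the four collinearity conditions which express that they are compatible.

Begin with three points prescribed to be $e_1,e_2,e_3$, and one gadget. By Lemma~\ref{lem:rigid}, this gadget has $y_3^+=\ray{1,\omega,0}$ and $y_2^+=\ray{1,0,\omega'}$ with $|\omega|=|\omega'|=1$. A diagonal unitary matrix carries solutions of a configuration to solutions. So we may assume $\omega=\omega'=1$. Use affine coordinates $(a,b)=\ray{1,a,b}$, and represent a complex number $a$ by the point $[a]=(a,0)$. We now have the points $[0]=e_1$, $[1]$ and $Q=(0,1)$, along with the horizontal and vertical points at infinity $e_2$ and $e_3$.

For each variable, add a further gadget. Its ray $y_3^+$ is $[\xi]$ for some $\xi$ of modulus $1$, again by Lemma~\ref{lem:rigid}. Every such $\xi$ is possible, as we see by applying a diagonal unitary matrix to the rays of Yu and Oh.

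Write $PP'\wedge RR'$ for the intersection of the lines $PP'$ and $RR'$. Given $[a]$ and $[b]$, let $D_b=Q[b]\wedge e_2e_3$, which is the point at infinity in direction $(b,-1)$. Then
\begin{align*}
(a,1)&=[a]e_3\wedge Qe_2, & [a+b]&=(a,1)D_b\wedge e_1e_2,\\
(0,a)&=[a]D_1\wedge e_1e_3, & [ab]&=(0,a)D_b\wedge e_1e_2.
\end{align*}
For all complex $a$ and $b$, including zero, each line here joins two distinct points and each intersection involves two distinct lines. So every step can be imposed by adding one point and two collinearity conditions, and these conditions determine the new point uniquely. In this way, we construct points representing both sides of every equation.

Finally, $a=b$ if and only if $[a]$, $[b]$ and $e_3$ are collinear. Adding this condition for each equation gives a configuration of linear size which has a solution exactly when the system does.
\end{proof}

\section{Latin squares}
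\label{sec:latin}

Boxes played an essential part in Proposition~\ref{prop:puzzle}, but the same phenomenon occurs without them. Completions and quantum completions of a partial latin square are defined as before, with rows and columns as the only units.

\begin{prop}
\label{prop:latin}
For $n=21$ and for every $n\ge24$, some partial latin square of order $n$ has a quantum completion but no completion.
\end{prop}

\begin{proof}
View cells as edges joining rows to columns, and read $a\in[3]$ and the symbols $1,2,3$ modulo $3$. Take rows $R_{ak},R_a,R_a^\pm$ and columns $C_{ak},C_a,C_a^\pm$ for $a\in[3]$ and $k\in[4]$. This gives $21$ of each. Mark the following cells.
\begin{itemize}
\item The \emph{gate} $R_{ak}C_{ak}$, for each $a$ and $k$.
\item The three cells $C_{ak}R_{a+1,k}$, $a\in[3]$, which form \emph{ring} $k$.
\item For each $a$ and sign $\epsilon$, the five cells
\[
C_aR_{ak},\quad C_{ak}R_a^\epsilon,\quad R_a^\epsilon C_a^\epsilon,\quad C_a^\epsilon R_{al},\quad C_{al}R_a,
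\]
where $k<l$ are the two indices with $s(a,k)=s(a,l)=\epsilon$. In this order, they form \emph{wire} $(a,\epsilon)$.
\item The cells $R_aC_a$, $R_a^+C_a^-$ and $R_a^-C_a^+$, each holding the clue $a$.
\end{itemize}
The marked cells form a simple cubic bipartite graph. If $n\ge24$, add a disjoint simple cubic bipartite graph of marked cells on the other $n-21$ rows and columns. By K\"onig's theorem \cite{Konig}, an $r$-regular bipartite graph has a proper $r$-edge-coloring. So we can fill the unmarked cells with the symbols $4,\dots,n$, and \eqref{eq:system} applies.

For a quantum completion, put $v_k$ on ring $k$. Put $u_a^{-\epsilon}$ in the middle cell of wire $(a,\epsilon)$, and $u_a^\epsilon$ in its other four cells. In gate $R_{ak}C_{ak}$, put $I-v_k-u_a^{s(a,k)}$. The added graph, if present, is filled by a proper $3$-edge-coloring. Each row and column then satisfies \eqref{eq:system}.

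Suppose there is a completion. Every cell of wire $(a,\epsilon)$ shares a row or column with a clue $a$, and so holds $a+1$ or $a-1$. The second and fourth cells of a wire hold the same symbol, since both differ from the third. At gate $R_{ak}C_{ak}$, one ring cell and one wire cell enter at the row, and one of each leaves at the column. The entering and leaving pairs hold the same two symbols. So either the ring and wire both keep their symbols, or they exchange them. In an exchange, the symbol on the ring switches between $a+1$ and $a-1$.

These three possible switches on a ring are the three edges of a triangle on the symbols. Since the ring closes up, it uses none of them or all three. In the latter case, the symbol leaving gate $a$ on the ring is exchanged at gate $a+1$, so it is not $a+1$ and must be $a-1$. Hence the wire enters gate $a$ with symbol $a-1$ and leaves with $a+1$. This shows that a gate can change the symbol on a wire only from $a-1$ to $a+1$.

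The wires $(a,+)$ and $(a,-)$ start in column $C_a$ with distinct symbols, and end in row $R_a$ with distinct symbols. Therefore neither changes at any gate, and every ring is constant. Let $y_a^\epsilon$ be the classical ray in the first cell of wire $(a,\epsilon)$. The ray on ring $k$ is orthogonal to $y_a^{s(a,k)}$ for each $a$. So the triads $(e_a,y_a^+,y_a^-)$ are compatible, contradicting Lemma~\ref{lem:rigid}.
\end{proof}

\section{Concluding remarks}

Three missing symbols is the fewest possible in Theorem~\ref{thm:main}. To see this, suppose each of $3,\dots,n$ occurs $n$ times in $S$. In a quantum completion, the other two cells of each unit hold orthogonal rays in $\C^2$. Choose a function $f$ from the rays of $\C^2$ to $\{1,2\}$ which takes different values on orthogonal rays and has $f(e_1)=1$ and $f(e_2)=2$. Applying $f$ gives a completion. If a non-classical ray $y$ occurs, then interchanging the values of $f$ on $y$ and $y^\perp$ gives a second completion. So both parts of Conjecture~\ref{conj:NP} hold for such puzzles.

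Our construction needs four stacks for the rays $v_1,\dots,v_4$ and a fifth for the triads. For this reason, it says nothing about $16\times16$ grids or the familiar $9\times9$ grid, and we do not know whether Conjecture~\ref{conj:NP} holds at either size. A counterexample of order $9$ would be of particular interest.

\end{document}
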